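\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theo}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\sm}{\setminus}

\title{A short proof of the structure theorem for\\ (theta, triangle, wac)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Martins and Trotignon proved that a graph with no theta, no triangle and no wheel with two adjacent centres is $K_1$, $K_2$, the cube or a so-called daisy, or has a separator of one of three kinds, each on at most three vertices. Their theorem describes in particular the (even hole, triangle)-free graphs.

  We give a short and self-contained proof. It rests on one property of holes in these graphs, to which the cube is the only obstruction: if each vertex of a connected set has at most one neighbour in a hole, then the whole set has at most three neighbours in the hole, and they are consecutive. The petals of the daisy are then obtained all at once, as the components left when a well chosen hole is deleted.
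\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs are finite, simple and non-empty. A graph \emph{contains} $F$ if one of its induced subgraphs is isomorphic to $F$, and is \emph{$F$-free} otherwise. It is $(F_1, \dots, F_k)$-free if it is $F_i$-free for every $i$. A \emph{triangle} is a complete graph on three vertices, and a \emph{hole} is an induced cycle on at least four vertices.

A \emph{theta} consists of two non-adjacent vertices joined by three internally disjoint paths, with no further edge. A \emph{wheel} $(H, c)$ consists of a hole $H$, its \emph{rim}, and a vertex $c\notin H$, its \emph{centre}, that has three or more neighbours in $H$. When $(H, c)$ and $(H, d)$ are wheels and $c$ is adjacent to $d$, the graph induced by $H$, $c$ and $d$ is a \emph{wac} (a wheel with adjacent centres), written $(H, c, d)$.

The purpose of this paper is to give a simpler proof of the following theorem of Martins and Trotignon~\cite[Theorem~1.1]{MT}.

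\begin{restatable}{theo}{decomp}
  \label{th:decomp}
  Every (theta, triangle, wac)-free graph is basic, or has a clique separator, a proper 2-separator or a proper $P_3$-separator.
\end{restatable}

The basic graphs and the separators are exactly those of~\cite{MT}, and are defined in Sections~\ref{sec:basic} and~\ref{sec:separators}. The only basic graphs on more than eight vertices are the \emph{daisies}. A daisy is built from a hole by adding paths, called \emph{petals}, each attached to three consecutive vertices of the hole.

\subsection*{Even-hole-free and theta-free graphs}

Theorem~\ref{th:decomp} originates in the work of Conforti, Cornu\'ejols, Kapoor and Vu\v skovi\'c~\cite{CCKV00} on triangle-free odd-signable graphs. This class includes the (even hole, triangle)-free graphs and is included in the class considered here. Cameron, da Silva, Huang and Vu\v skovi\'c~\cite{CSHV} used~\cite{CCKV00} to bound its treewidth by~5. From Theorem~\ref{th:decomp}, Martins and Trotignon deduce that all (theta, triangle, wac)-free graphs have treewidth at most~4, and they obtain a planarity criterion and a recognition algorithm. In contrast, (theta, triangle)-free graphs have unbounded treewidth~\cite{ST}.

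\subsection*{The earlier proof}

As far as we know, the only previous proof of Theorem~\ref{th:decomp} is the one in~\cite{MT}. Like the arguments of~\cite{CCKV00}, it is organised around wheels. It first deals with wheel-free graphs and with the cube. Four lemmas then describe how a vertex attaches to a wheel, and how a connected set attaches to the rim of a wheel, to its centre and rim together, and to a petal of a daisy~\cite[Lemmas~4.4, 5.1, 5.3 and~5.4]{MT}; see also~\cite[Lemma~3.1]{PSTT} for the first one. Finally, a maximal daisy is chosen, and a case analysis either finds a separator or builds a larger daisy, possibly on a different hole.

\subsection*{The new proof}

We study attachments to a hole instead. Call a hole \emph{clean} if no vertex outside it has more than one neighbour in it. Once the cube and clique separators are excluded, there are three steps.

\begin{enumerate}
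\item Each component left by deleting a clean hole attaches to exactly three consecutive vertices of the hole. Indeed, a gap between attachments gives a theta, and four attachments give a wac or a cube.
\item If there are two or more such components, then each of them is a petal and the graph is a daisy, unless there is a proper separator. This is a direct check of the definitions.
\item Unless the graph is complete, a hole or a wheel, some clean hole does leave two or more components. It is found inside a wheel with a shortest rim.
\end{enumerate}

None of the four lemmas mentioned above is needed, no separate theorem on wheel-free graphs is needed, and no daisy is ever enlarged. The hypothesis on wacs is used once, in Case~1 of Lemma~\ref{l:three}.

Some ingredients are borrowed. The two facts of Section~\ref{sec:known} are known, and we prove them along the same lines as~\cite{MT}. Lemma~\ref{l:interval} is the usual shortest path argument for finding a theta, used for instance in~\cite[Theorem~4.1]{MT}. Rerouting a hole to exhibit a wac also occurs in the proof of~\cite[Lemma~5.1]{MT}. Minimal connected sets with prescribed neighbours are a standard tool (see~\cite[Lemma~3.2]{AACHSV} for three neighbours), as is the choice of an extremal wheel. The word ``clean'' comes from recognition algorithms such as~\cite{CCKV02}. Our contribution is Lemma~\ref{l:three}, which we have not seen elsewhere, and the derivation of the theorem from a single clean hole.

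\subsection*{Outline of the paper}

Sections~\ref{sec:basic} and~\ref{sec:separators} contain the definitions, and Section~\ref{sec:known} the two known facts. Steps~1 and~2 are carried out in Section~\ref{sec:lemmas}, and Step~3 in Section~\ref{sec:proof}. Section~\ref{sec:consequences} records two by-products. No result from the literature is used without proof.

\subsection*{Notations}

We identify a set of vertices with the subgraph that it induces. A set is \emph{connected} if it has at most one component. For a set $Z$, we write $N(Z)$ for the set of vertices outside $Z$ with a neighbour in $Z$, and $N_H(Z)$ for $N(Z)\cap H$.

All paths are induced. The \emph{interior} $P^*$ of a path $P$ is obtained by deleting its ends, and $xPy$ is the subpath of $P$ from $x$ to $y$. An \emph{$ab$-path} has ends $a$ and $b$, and it is an \emph{$aZb$-path} if its interior lies in $Z$. An $aZb$-path exists whenever $Z$ is connected and $a, b\in N(Z)$.

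A set $Z$ is \emph{thin on} a hole $H$ if it is disjoint from $H$ and each of its vertices has at most one neighbour in $H$. So a hole $H$ of $G$ is clean when $G\sm H$ is thin on $H$.

A \emph{sector} of a wheel $(H, c)$ is a subpath of $H$ with two distinct ends adjacent to $c$ and no neighbour of $c$ in its interior.

\section{Basic graphs}
\label{sec:basic}

Let $C$ be a hole and $acb$ a subpath of $C$. A path $P = x\dots y$ disjoint from $C$ is a \emph{petal} of $C$ with \emph{centre} $c$ if:
\begin{itemize}
\item $ax$ and $by$ are edges, and every other edge between $P$ and $C$ is incident with $c$;
\item $c$ has a neighbour in $P^*$, and no two consecutive vertices of $axPyb$ are both adjacent to $c$.
\end{itemize}
In a triangle-free graph, the second condition holds as soon as $c$ has a neighbour in $P$. Hence, in such a graph, a set $Z$ disjoint from $C$ is a petal with centre $c$ provided that $N_C(Z) = \{a, c, b\}$ and $Z\cup\{a, b\}$ is an $ab$-path.

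A \emph{daisy} consists of a hole $C$ and of disjoint petals of $C$ with no edges between them, whose centres are distinct and form a connected (possibly empty) subset of $C$. In particular, every hole is a daisy.

Let $(H, c)$ be a triangle-free wheel. There are at least three sectors, each of length at least~2. So, for every sector $S$, the set
\[ C_S = S\cup\{c\} \]
is a hole, and it is shorter than $H$. Moreover, $H\sm S$ is a petal of $C_S$ with centre $c$, so the wheel is a daisy.

The \emph{cube} is the graph on $\{0, 1\}^3$ in which adjacency means differing in exactly one coordinate. Its holes of length~4 are its \emph{faces}. The \emph{basic} graphs are $K_1$, $K_2$, the cube and the daisies.

\section{Separators}
\label{sec:separators}

A \emph{clique separator} of $G$ is a clique $K$, possibly empty, such that $G\sm K$ has two or more components. A graph without one is \emph{atomic}. We will use this as follows: if $G$ is atomic, $F\subseteq V(G)$ is not a clique and $Z$ is a component of $G\sm F$, then $N(Z)$ is not a clique, since it would separate $Z$ from $F\sm N(Z)$.

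Two non-adjacent vertices $a$ and $b$ form a \emph{proper 2-separator} if $G\sm\{a, b\}$ has exactly two components $X$ and $Y$, and each of $X\cup\{a, b\}$ and $Y\cup\{a, b\}$ strictly contains an $ab$-path.

A path $acb$ is a \emph{proper $P_3$-separator} if $G\sm\{a, c, b\}$ has exactly two components, and they can be named $X$ and $Y$ so that:
\begin{itemize}
\item each of $X\cup\{a, b\}$ and $Y\cup\{a, b\}$ strictly contains an $ab$-path;
\item $c$ has a neighbour in $X$ and a neighbour in $Y$;
\item $X$ is \emph{loose}: some $aXb$-path has no neighbour of $c$ in its interior;
\item $Y$ is \emph{tight}: every $aYb$-path has a neighbour of $c$ in its interior.
\end{itemize}

\section{Known results}
\label{sec:known}

\begin{lemma}
  \label{l:two}
  In a (theta, triangle)-free graph, no vertex outside a hole has exactly two neighbours in it. So every hole is clean or is the rim of a wheel.
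\end{lemma}

\begin{proof}
  Such a vertex would give a triangle if its two neighbours were adjacent, and a theta otherwise.
\end{proof}

The next lemma is due to Radovanovi\'c and Vu\v skovi\'c~\cite{RV}.

\begin{lemma}
  \label{l:cube}
  If an atomic (theta, triangle)-free graph $G$ contains a cube $K$, then $G=K$.
\end{lemma}

\begin{proof}
  Suppose that $G\sm K$ has a component $Z$. Since $N(Z)$ is not a clique, there is a $uZv$-path $P$ for some non-adjacent $u, v\in K$. Choose $u$, $v$ and $P$ with $P$ as short as possible.

  We claim that if $w\in K\sm\{u, v\}$ has a neighbour $z\in P^*$, then $w$ is adjacent to both $u$ and $v$. Suppose that it is not adjacent to $u$, say. The choice of $P$ forces $z$ to be adjacent to $v$. Then $wzv$ is a path, so the choice of $P$ forces $P = uzv$. As the cube is bipartite, two of $u$, $v$, $w$ are on the same side, and so they are opposite vertices of a face. Since $G$ is triangle-free, $z$ has exactly two neighbours in this face, contrary to Lemma~\ref{l:two}. This proves the claim.

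  By symmetry, $u=000$ and $v\in\{111, 110\}$. If $v=111$, then $P$ forms a theta with the hole $(000, 100, 110, 111, 011, 001)$. If $v=110$, then $P$ forms a theta with the face $(001, 101, 111, 011)$. Both are impossible.
\end{proof}

\section{Lemmas}
\label{sec:lemmas}

\begin{lemma}
  \label{l:interval}
  Let $H$ be a hole of a theta-free graph. If $Z$ is connected and thin on $H$, then $N_H(Z)$ is connected.
\end{lemma}

\begin{proof}
  Otherwise, take a shortest path $P = x\dots y$ in $Z$ such that $x$ and $y$ have neighbours $u$ and $v$ in different components of $N_H(Z)$. By minimality, $P^*$ has no neighbour in $H$. Since $Z$ is thin, $xu$ and $yv$ are the only edges between $P$ and $H$. As $u$ and $v$ are distinct and non-adjacent, $H\cup P$ is a theta.
\end{proof}

The following lemma is the heart of the proof. Its two cases are shown in Figure~\ref{fig:cases}.

\begin{lemma}
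  \label{l:three}
  Let $H$ be a hole of a (theta, triangle, wac, cube)-free graph. If $Z$ is connected and thin on $H$, then $|N_H(Z)|\leq 3$.
\end{lemma}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
    \node[v,label=left:{$x'$}] (xp) at (0,0.9) {};
    \node[v,label=below:{$c$}] (c) at (1.2,0.9) {};
    \node[v,label=below:{$d$}] (d) at (2.4,0.9) {};
    \node[v,label=right:{$y'$}] (yp) at (3.6,0.9) {};
    \node[v,label=left:{$x$}] (x) at (0,2.2) {};
    \node[v,label=right:{$y$}] (y) at (3.6,2.2) {};
    \node[v] (c1) at (1.2,2.2) {};
    \node[v] (d1) at (2.4,2.2) {};
    \draw (x)--(xp)--(c)--(d)--(yp)--(y) (c)--(c1) (d)--(d1);
    \draw[dashed] (x)--(y);
    \draw[dashed] (xp) to[bend right=70] (yp);
    \node at (1.8,2.55) {$Z$};
    \begin{scope}[xshift=6.3cm]
      \node[v,label=left:{$x'$}] (A) at (0,2.6) {};
      \node[v,label=right:{$c$}] (B) at (2.6,2.6) {};
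      \node[v,label=right:{$y'$}] (C) at (2.6,0) {};
      \node[v,label=left:{$d$}] (D) at (0,0) {};
      \node[v,label=left:{$x$}] (A1) at (0.8,1.8) {};
      \node[v,label=right:{$p$}] (B1) at (1.8,1.8) {};
      \node[v,label=right:{$y$}] (C1) at (1.8,0.8) {};
      \node[v,label=left:{$q$}] (D1) at (0.8,0.8) {};
      \draw (A)--(B)--(C)--(D)--(A) (A1)--(B1)--(C1)--(D1)--(A1)
            (A)--(A1) (B)--(B1) (C)--(C1) (D)--(D1);
    \end{scope}
  \end{tikzpicture}
  \caption{Four attachments give a wac or a cube. On the left, dashed lines are paths, and $c$ and $d$ have further neighbours in $Z$ that are not drawn.}
  \label{fig:cases}
\end{figure}

\begin{proof}
  Let $Z$ be an inclusion-wise minimal counter-example, and set $L = N_H(Z)$. Call $z\in Z$ \emph{removable} if $Z\sm z$ is connected. Every leaf of a spanning tree of $Z$ is removable. Deleting a removable vertex loses at most one neighbour in $H$ since $Z$ is thin, and leaves at most three by minimality. With Lemma~\ref{l:interval}, this shows that $|L|=4$ and:

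  \medskip

  \noindent $(\star)$ Every removable vertex $z$ has a neighbour $z'\in H$ that has no other neighbour in $Z$, and $L\sm z'$ is connected.

  \medskip

  \noindent{\bf Case 1:} $Z$ is a path $x\dots y$.

  Both $x$ and $y$ are removable, so $N_H(Z^*) = L\sm\{x', y'\}$. This set has two vertices $c$ and $d$, which are adjacent by Lemma~\ref{l:interval}. By~$(\star)$, each of $x'$ and $y'$ is adjacent to $c$ or $d$. Since vertices have degree~2 in $H$, we may assume that $x'c$ and $dy'$ are edges. So $H\sm\{c, d\}$ is an $x'y'$-path, and it forms a hole $H'$ with $Z$. Each of $c$ and $d$ has a neighbour in $Z$ and a neighbour in $\{x', y'\}$, and hence at least three neighbours in $H'$ by Lemma~\ref{l:two}. So $(H', c, d)$ is a wac, a contradiction.

  \medskip

  \noindent{\bf Case 2:} $Z$ is not a path.

  Then $Z$ is a cycle or has a vertex of degree at least~3, and in the latter case it has a spanning tree with at least three leaves. So $Z$ has three removable vertices. By~$(\star)$, the connected set $L$ has three vertices that are not cut-vertices, so it is not a path. Hence $L=H$, and we may write $H = x'cy'dx'$ where $x$ and $y$ are removable. By Lemma~\ref{l:interval}, $x$ and $y$ are non-adjacent.

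  Each component of $Z\sm\{x, y\}$ contains neighbours of both $x$ and $y$, because $x$ and $y$ are removable. By~$(\star)$ and Lemma~\ref{l:interval}, its neighbourhood in $H$ is a connected subset of $\{c, d\}$. So there are two such components $A$ and $B$ with $N_H(A) = \{c\}$ and $N_H(B) = \{d\}$. Let $P$ be an $xAy$-path and $Q$ an $xBy$-path.

  By Lemma~\ref{l:interval}, $c$ has a neighbour in $P^*$. Let $p$ be the one closest to $x$ along $P$. Then $p$ is adjacent to $y$, for otherwise $xx'c$, $xPpc$ and $xQyy'c$ form a theta. In particular, $p$ is the only neighbour of $c$ in $P$, and exchanging $x$ and $y$ shows that $p$ is adjacent to $x$. So $P = xpy$. In the same way, $Q = xqy$ with $q$ adjacent to $d$. Now $H\cup\{x, p, y, q\}$ is a cube, a contradiction.
\end{proof}

\begin{lemma}
  \label{l:component}
  Let $G$ be an atomic (theta, triangle, wac, cube)-free graph, $C$ a clean hole of $G$ and $Z$ a component of $G\sm C$. Then $N(Z)$ is a subpath $acb$ of $C$, and every $aZb$-path has a neighbour of $c$ in its interior.
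\end{lemma}

\begin{proof}
  The set $N(Z)$ is not a clique, is connected by Lemma~\ref{l:interval}, and has at most three vertices by Lemma~\ref{l:three}. So it is a path $acb$. If $P$ is an $aZb$-path, then $N_C(P^*)$ is a connected subset of $acb$ containing $a$ and $b$, so it contains $c$.
\end{proof}

We call $c$ the \emph{centre} of the component $Z$.

\begin{lemma}
  \label{l:daisy}
  Let $G$ be an atomic (theta, triangle, wac, cube)-free graph with no proper 2-separator and no proper $P_3$-separator. If $C$ is a clean hole and $G\sm C$ has at least two components, then $G$ is a daisy.
\end{lemma}

\begin{proof}
  Let $M$ be the set of centres of the components of $G\sm C$. We check the three requirements in the definition of a daisy.

  \medskip

  \noindent\emph{The centres are distinct.} If two components $Z$ and $Z'$ had the same neighbourhood $acb$, then an $aZb$-path, an $aZ'b$-path and $C\sm c$ would form a theta. In particular, $|M|\geq 2$.

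  \medskip

  \noindent\emph{The set $M$ is connected.} Otherwise, let $A$ be a component of $M$. Then $C\sm A$ is a path whose ends $a$ and $b$ are not in $M$, and whose interior $B$ meets $M$. Let $X$ be the union of $A$ and of the components of $G\sm C$ with centre in $A$, and define $Y$ from $B$ in the same way. Then $X$ and $Y$ are the components of $G\sm\{a, b\}$, and they strictly contain $A$ and $B$ respectively. So $\{a, b\}$ is a proper 2-separator, a contradiction.

  \medskip

  \noindent\emph{Every component is a petal.} Let $Z$ be a component of $G\sm C$ with neighbourhood $acb$, and set $X = G\sm (Z\cup\{a, c, b\})$. Every other component of $G\sm C$ has a different centre, and so has a neighbour in the path $C\sm\{a, c, b\}$. Hence $X$ and $Z$ are the components of $G\sm\{a, c, b\}$. The path $C\sm c$ shows that $X$ is loose, and $Z$ is tight by Lemma~\ref{l:component}. Since $M$ is connected and $|M|\geq 2$, one of $a$ and $b$ is the centre of some component $Z'\subseteq X$. So $c$ has a neighbour in $X$ as well as in $Z$, and $X\cup\{a, b\}$ strictly contains the $ab$-path $C\sm c$. As $acb$ is not a proper $P_3$-separator, the one remaining condition must fail: $Z\cup\{a, b\}$ is an $ab$-path. So $Z$ is a petal with centre $c$.
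\end{proof}

\section{Proof of Theorem~\ref{th:decomp}}
\label{sec:proof}

\decomp*

\begin{proof}
  Let $G$ be an atomic (theta, triangle, wac)-free graph with no proper 2-separator and no proper $P_3$-separator. We show that $G$ is basic. By Lemma~\ref{l:cube}, we may assume that $G$ is cube-free.

  Suppose first that $G$ contains no wheel. If it has no hole, then it is an atomic forest, so it is $K_1$ or $K_2$. Otherwise, let $C$ be a hole, which is clean by Lemma~\ref{l:two}. If $G\sm C$ had a component $Z$, say with neighbourhood $acb$, then by Lemma~\ref{l:component} an $aZb$-path and $C\sm c$ would form the rim of a wheel with centre $c$. So $G=C$.

  Now let $(H, c)$ be a wheel of $G$ with $H$ as short as possible. For every sector $S$, the hole $C_S = S\cup\{c\}$ is shorter than $H$, so it is clean by Lemma~\ref{l:two}. Since a triangle-free wheel is a daisy, we may assume that $G\sm(H\cup\{c\})$ has a component $Z$.

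  We claim that $Z$ has a neighbour in the interior of some sector. Otherwise, all vertices of $N_H(Z)$ are adjacent to $c$, so they are pairwise non-adjacent. A vertex of $Z$ with two neighbours in $H$ would have three by Lemma~\ref{l:two}, and would form a theta with them and $c$. So $Z$ is thin on $H$, and Lemma~\ref{l:interval} gives $|N_H(Z)|\leq 1$. But then $N(Z)$ is a clique, a contradiction. This proves the claim.

  Let $S = s\dots s'$ be a sector such that $Z$ has a neighbour in $S^*$. The component of $G\sm C_S$ containing $H\sm S$ has the three neighbours $s$, $c$ and $s'$, so by Lemma~\ref{l:component} it has none in $S^*$. Therefore $Z$ lies in another component of $G\sm C_S$. By Lemma~\ref{l:daisy}, $G$ is a daisy.
\end{proof}

\section{Consequences}
\label{sec:consequences}

Besides Theorem~\ref{th:decomp}, the treewidth computation in~\cite{MT} relies on the following description of the wheel-free case, which is traced there to~\cite{CCKV97}. It comes out of our proof at no extra cost.

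\begin{cor}
  The only atomic (theta, triangle, wheel)-free graphs are $K_1$, $K_2$ and the holes.
\end{cor}

\begin{proof}
  The cube and all wacs contain wheels. So the second paragraph of the proof of Theorem~\ref{th:decomp} applies, as it makes no use of the assumption on proper separators.
\end{proof}

We also note that Lemma~\ref{l:three} loses nothing of its hypothesis: it characterises the graphs to which it applies.

\begin{cor}
  A (theta, triangle)-free graph is (wac, cube)-free if and only if $|N_C(Z)|\leq 3$ for every hole $C$ and every connected set $Z$ thin on $C$.
\end{cor}

\begin{proof}
  One direction is Lemma~\ref{l:three}. For the other, in a cube, let $C$ and $Z$ be opposite faces. In a wac $(H, c, d)$, let $R = r\dots r'$ be a shortest subpath of $H$ such that $cr$ and $dr'$ are edges. Then $C = R\cup\{c, d\}$ is a hole, and the path $Z = H\sm R$ satisfies $N_C(Z) = \{r, c, d, r'\}$. A vertex of $Z$ has at most one neighbour in $R$ and at most one in $\{c, d\}$, so $Z$ is thin on $C$ by Lemma~\ref{l:two}.
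\end{proof}

\end{document}
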